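# A pigeonhole proof of the Glasner–Cai–Shao theorem on topological characteristic factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Shao, extending a theorem of Glasner, proved that the $n$-th levels of relative PI towers form an $n$-step topological characteristic factor for a product of minimal systems, and an $(n+1)$-step one if the product is transitive. We give a short proof. A pigeonhole argument places a single fibre inside the space of arithmetic progressions, and minimality then supplies all the other fibres. The proof also shows that the towers need not be complete.

## 1. Introduction

A *system* $(X,T)$ is a compact metric space with a homeomorphism. For $x\in X$ put
$$L_d(x)=\overline{\{(T^mx,T^{2m}x,\dots,T^{dm}x):m\in\mathbb Z\}}\subseteq X^d .$$
Let $\pi:X\to Y$ be a factor map. A subset of a power of $X$ is *saturated* if it is a union of fibres of $\pi\times\dots\times\pi$. The factor $Y$ is a *$d$-step topological characteristic factor* of $X$ if $L_d(x)$ is saturated for all $x$ in a dense $G_\delta$ subset of $X$. PI towers are recalled in Section 2.

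**Theorem.** *Let $k,n\ge1$. For $1\le i\le k$, let $\pi_i:(X_i,T_i)\to(Y_i,T_i)$ be the top map of the canonical PI tower of order $n$, complete or not, of a factor map between minimal systems. Put*
$$X=\prod_iX_i,\qquad Y=\prod_iY_i,\qquad T=\prod_iT_i,\qquad \pi=\prod_i\pi_i .$$
*Then $Y$ is an $n$-step topological characteristic factor of $X$. If $(X,T)$ is transitive, then $Y$ is an $(n+1)$-step topological characteristic factor of $X$.*

For complete towers this is the main theorem of Cai and Shao [3, Theorem 6.1], where our $X_i$ and $Y_i$ are written $(X_i)_n$ and $(Y_i)_n$.

### Previous work

Glasner [5] proved the case of one minimal system over the trivial factor, writing out the proof for totally minimal systems. The proof of Cai and Shao quotes Glasner's saturation lemma for generic orbit closures [5, Lemma 3.3] and applies it at each level of the tower. To verify its hypotheses they use completeness of the towers, the density of $T\times\dots\times T^d$-minimal points, a clopen decomposition of the space of progressions, and a structure theorem for the minimal components of the powers $T_i^m$ [3, Sections 4–6].

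Later work identifies smaller characteristic factors, the pro-nilfactors, by deeper methods. Glasner, Huang, Shao, Weiss and Ye [7] combine a version of Glasner's lemma with a description of the higher-order regionally proximal relations by sets of recurrence, which rests on ergodic theory. Ye and Yu [12] obtain the sharp step. Qiu, Xu, Ye and Yu [9] treat products, and Wu and Yu [13] extend that result to polynomials. Álvarez [1] treats finitely generated abelian groups. He avoids the saturation lemma of [7], but uses sets of recurrence and nilsequence decompositions. We do not reprove these results on pro-nilfactors.

### What is new

Our contribution is the proof, together with the removal of the completeness hypothesis. We use neither Glasner's saturation lemma nor any of the four ingredients used in [3] to apply it. We also use no measures and no nilsystems. The only inputs are the classical facts listed in Section 2.

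We work in the space of progressions
$$P_d=\overline{\{(x,T^mx,\dots,T^{dm}x):x\in X,\ m\in\mathbb Z\}}\subseteq X^{d+1},$$
with coordinates numbered $0,\dots,d$. The simplification comes from inducting on a much weaker statement than the theorem: *at some point of $P_d$, one entry can be varied over a given set while all other entries stay fixed.* This statement passes from one level of the tower to the next by the pigeonhole principle (Section 3). Minimality, openness and Baire's theorem are each needed only once, after the induction is over (Section 4).

## 2. Background

Facts (a)–(d) are the standard framework in which PI towers are built. See [4], [10], [11], or the summary in [3, Section 3].

**(a) The circle operation.** The semigroup $\beta\mathbb Z$ acts on any compact Hausdorff space with a homeomorphism $S$ by $pz=\lim_{t\to p}S^tz$. Its action on the space of nonempty closed subsets is written $p\circ D$. For an arbitrary nonempty set $D$ we put
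$$p\circ D=\lim_{t\to p}S^t\overline D .$$
This operation is monotone in $D$ and commutes with continuous equivariant maps. It satisfies $pD\subseteq p\circ D$ and $p\circ(q\circ D)=(pq)\circ D$.

**(b) The $\tau$-topology.** Fix a minimal left ideal $M\subseteq\beta\mathbb Z$ and an idempotent $u\in M$. Then $G=uM$ is a group with identity $u$. The formula $\operatorname{cl}_\tau E=G\cap(u\circ E)$ defines a topology on $G$ in which left translations are homeomorphisms. For a $\tau$-closed subgroup $F$, the subgroup $H(F)$ is the intersection of all $\tau$-closed neighbourhoods of $u$ in $F$.

**(c) Ellis groups.** The Ellis group of a minimal system with base point $x=ux$ is the $\tau$-closed subgroup $\{\alpha\in G:\alpha x=x\}$. A factor is given the image of $x$ as its base point. Proximal extensions do not change the Ellis group.

**(d) RIC extensions.** Let $\phi:U\to V$ be a factor map of minimal systems, with base point $x\in U$ and Ellis groups $A\subseteq F$. It is *RIC* if $\phi^{-1}(p\phi(x))=p\circ(Fx)$ for all $p\in M$. In that case $\phi$ is open, and the largest equicontinuous extension of $V$ within $U$ has Ellis group $H(F)A$.

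**(e) Minimal idempotents.** An idempotent $e$ of a compact right topological semigroup $\mathcal E$ is *minimal* if the only idempotent $f$ with $ef=fe=f$ is $e$ itself. Minimal idempotents exist, and for each of them $\mathcal Ee$ is a minimal left ideal [8, Chapter 2].

**The tower.** Given a factor map of minimal systems, one first lifts it to a RIC map $U_0\to V_0$ by proximal extensions of its source and target. Given $U_m\to V_m$, let $Z_{m+1}$ be the largest equicontinuous extension of $V_m$ within $U_m$. Lift $U_m\to Z_{m+1}$, again by proximal extensions, to a RIC map $U_{m+1}\to V_{m+1}$. After $n$ steps this gives the canonical PI tower of order $n$, with *top map* $\phi:U_n\to V_n$. In the *complete* tower the proximal extensions are enlarged so that every map $U_n\to V_m$ is RIC.

In either case, choose a base point $x=ux\in U_n$. Let $A$ be the Ellis group of $U_n$, and $F_m$ that of $V_m$. By (c) and (d), $F_{m+1}=H(F_m)A$. Since $A$ fixes $x$ and $\phi$ is RIC, we have
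$$F_{m+1}x=H(F_m)x\qquad(0\le m<n),\tag{1}$$
$$\phi\text{ is open, and }u\circ(F_nx)\text{ is a fibre of }\phi.\tag{2}$$
These are the only properties of the tower that we use.

## 3. The induction

Our first lemma turns the definition of $H(F)$ into a pigeonhole principle. It uses the observation that a $\tau$-closed set with interior in $F$ contains a coset of $H(F)$. This is a classical device in the study of the equicontinuous structure relation; compare [2], [4], [10].

**Lemma 1.** *Let $(K,S)$ be a system, $x\in K$, and $F$ a $\tau$-closed subgroup of $G$. Suppose $Fx\subseteq D_1\cup\dots\cup D_N\subseteq K$, and let $\varepsilon>0$. Then there are an index $l$ and an integer $t$ such that every point of $H(F)x$ is at distance less than $\varepsilon$ from $S^tD_l$.*

*Proof.* Put $E_l=\{\alpha\in F:\alpha x\in D_l\}$. The finitely many closed sets $\operatorname{cl}_\tau E_l$ cover $F$. In any topological space a finite union of nowhere dense sets is nowhere dense, so some $\operatorname{cl}_\tau E_l$ has an interior point $\gamma$ relative to $F$. Then $\gamma^{-1}\operatorname{cl}_\tau E_l$ is a $\tau$-closed neighbourhood of $u$ in $F$, and hence contains $H(F)$.

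The map $p\mapsto px$ is continuous and equivariant, so
$$(\operatorname{cl}_\tau E_l)x\subseteq(u\circ E_l)x=u\circ(E_lx)\subseteq u\circ D_l .$$
Therefore
$$H(F)x\subseteq\gamma^{-1}(u\circ D_l)\subseteq\gamma^{-1}\circ(u\circ D_l)=\gamma^{-1}\circ D_l .$$
The last set is a limit of sets $S^t\overline{D_l}$ in the Hausdorff metric. ∎

From now on $X=\prod_iX_i$ and $T=\prod_iT_i$ are as in the Theorem, and all products carry the maximum metric. Let
$$\Lambda=\{T_1^{m_1}\times\dots\times T_k^{m_k}:m_1,\dots,m_k\in\mathbb Z\}.$$
This group acts minimally on $X$, because each $X_i$ is minimal. The following three properties of $P_d$ hold for the set of progressions $(x,T^mx,\dots,T^{dm}x)$, and they pass to its closure by continuity and compactness.

* Reversing the order of the coordinates preserves $P_d$.
* For $d\ge1$, deleting coordinate $0$ maps $P_d$ onto $P_{d-1}$.
* $P_d$ is invariant under the group
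$$\Gamma_d=\{h\times hT^q\times hT^{2q}\times\dots\times hT^{dq}:h\in\Lambda,\ q\in\mathbb Z\}.$$

A point $w=(w_0,\dots,w_d)\in X^{d+1}$ has *entries* $w_{j,i}\in X_i$, for $0\le j\le d$ and $1\le i\le k$. Fix $i$. For $a\in X_i$, let $w[j,a]$ be the point obtained from $w$ by replacing the entry $w_{j,i}$ with $a$.

**Definition.** A set $C\subseteq X_i$ is *free in $P_d$* if for each $j\in\{0,\dots,d\}$ there is a point $w\in X^{d+1}$ such that $w[j,a]\in P_d$ for all $a\in C$.

**Lemma 2.** *Let $d\ge1$, let $x\in X_i$, and let $F$ be a $\tau$-closed subgroup of $G$. If $Fx$ is free in $P_{d-1}$, then $H(F)x$ is free in $P_d$.*

*Proof.* By reversal, the position $j=0$ reduces to $j=d$. So let $1\le j\le d$.

Apply the hypothesis at position $j-1$, and lift the resulting points from $P_{d-1}$ to $P_d$. We obtain points $v^a\in P_d$, for $a\in Fx$, such that $v^a_{j,i}=a$ and all other entries of $v^a_1,\dots,v^a_d$ are independent of $a$. Only the new coordinate $v_0^a$ is uncontrolled. We colour $a$ by its approximate location.

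Let $\varepsilon>0$. Cover $X$ by finitely many sets $B_l$ such that $\operatorname{diam}T^rB_l<\varepsilon$ for $0\le r<j$, and put
$$D_l=\{a\in Fx:v_0^a\in B_l\}.$$
Take $l$ and $t$ from Lemma 1, applied to $(X_i,T_i)$. Write $t=r+jq$ with $0\le r<j$, and set
$$g=T^r\times T^{r+q}\times\dots\times T^{r+dq}\in\Gamma_d .$$
The points $gv^a$, for $a\in D_l$, lie in $P_d$ and have these properties:

* their $0$-th coordinates lie in $T^rB_l$, a set of diameter less than $\varepsilon$;
* the $(j,i)$ entry of $gv^a$ is $T_i^ta$;
* all their remaining entries are independent of $a$.

Let $w^\varepsilon$ be any one of these points. Given $c\in H(F)x$, choose $a\in D_l$ with $T_i^ta$ at distance less than $\varepsilon$ from $c$. Then $w^\varepsilon[j,c]$ is at distance less than $\varepsilon$ from $gv^a$. Thus
$$\operatorname{dist}\big(w^\varepsilon[j,c],P_d\big)<\varepsilon\qquad\text{for all }c\in H(F)x .$$
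Let $w$ be a limit point of $w^\varepsilon$ as $\varepsilon\to0$. Since $P_d$ is closed, $w[j,c]\in P_d$ for all $c\in H(F)x$. ∎

## 4. From one fibre to the theorem

We need two known facts, and we include their short proofs. The first is due to Glasner when $k=1$ [5, Theorem 5.1], and the usual enveloping semigroup proof (see [6, Chapter 1]) works for all $k$. The second is a routine category argument.

**Lemma 3.** *The group $\Gamma_d$ acts minimally on $P_d$.*

*Proof.* Let $\mathcal E$ be the closure of $\Lambda$ in $X^X$, and let $\mathcal E'$ be the closure of $\Gamma_d$ in $\mathcal E^{d+1}$. These are the enveloping semigroups of $(X,\Lambda)$ and $(X^{d+1},\Gamma_d)$.

Choose a minimal idempotent $e\in\mathcal E$. Then $e'=(e,\dots,e)$ belongs to $\mathcal E'$, because $\Gamma_d$ contains $h\times\dots\times h$ for all $h\in\Lambda$. If $f\in\mathcal E'$ is an idempotent with $e'f=fe'=f$, then every coordinate of $f$ equals $e$. So $e'$ is minimal, and $\mathcal E'e'$ is a minimal left ideal.

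Hence, for $x\in X$, the diagonal point $e'(x,\dots,x)=(ex,\dots,ex)$ has a minimal $\Gamma_d$-orbit closure. This orbit closure contains the whole diagonal, since $\Lambda$ acts minimally on $X$. It therefore equals $P_d$. ∎

**Lemma 4.** *For $d\ge1$ there is a dense $G_\delta$ set $\Omega\subseteq X$ such that*
$$L_d(x)=\{z\in X^d:(x,z)\in P_d\}\qquad\text{for all }x\in\Omega .$$

*Proof.* The inclusion $\subseteq$ holds for every $x$. For each $O$ in a countable base of $X^d$, consider the open set
$$W_O=\{x\in X:(T^mx,\dots,T^{dm}x)\in O\text{ for some }m\in\mathbb Z\}.$$
Its boundary is closed and nowhere dense, so $\Omega=X\setminus\bigcup_O\partial W_O$ is a dense $G_\delta$ set.

Suppose $x\in\Omega$ and $(x,z)\in P_d$. For each basic set $O\ni z$, the definition of $P_d$ gives $x\in\overline{W_O}$, and hence $x\in W_O$. Thus $z\in L_d(x)$. ∎

**Proof of the Theorem.** Put $d=n$ for the first assertion and $d=n+1$ for the second. By Lemma 4 it suffices to show that $P_d$ is saturated.

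Entries can be changed one at a time. So fix $i$ and $j$, and let
$$Q=\{w\in P_d:\ w[j,a]\in P_d\text{ whenever }\pi_i(a)=\pi_i(w_{j,i})\}.$$
We must show that $Q=P_d$. By Lemma 3 it is enough to check that $Q$ is $\Gamma_d$-invariant, closed and nonempty.

*Invariant.* Each element of $\Gamma_d$ acts entry by entry. On the entry $(j,i)$ it acts by a power of $T_i$, which maps fibres of $\pi_i$ onto fibres.

*Closed.* Suppose $w^s\in Q$, $w^s\to w$, and $\pi_i(a)=\pi_i(w_{j,i})$. Since $\pi_i$ is open, there are points $a^s\to a$ with $\pi_i(a^s)=\pi_i(w^s_{j,i})$. Then $w[j,a]=\lim_s w^s[j,a^s]\in P_d$.

*Nonempty.* Let $x\in X_i$ and $F_0,\dots,F_n$ be the base point and the groups of the $i$-th tower. We always have $P_0=X$, and transitivity of $(X,T)$ says exactly that $P_1=X^2$. So in both cases every subset of $X_i$ is free in $P_{d-n}$. In particular $F_0x$ is. Applying Lemma 2 and (1) $n$ times shows that $C=F_nx$ is free in $P_d$. Choose $v$ with $v[j,a]\in P_d$ for all $a\in C$.

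By (a) and compactness, there are integers $t_s$ and a point $w$ such that
$$T_i^{t_s}\overline C\to u\circ C\qquad\text{and}\qquad(T\times\dots\times T)^{t_s}v\to w .$$
The set $P_d$ is closed and invariant under $T\times\dots\times T$. Hence $w[j,a]\in P_d$ for all $a\in u\circ C$. By (2), $u\circ C$ is a whole fibre of $\pi_i$, so each of these points $w[j,a]$ belongs to $Q$. ∎
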